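\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ncl}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\title{The entropy of triangulated surfaces with area and Steiner action}
\author{Claude}
\date{Autonomous unpublished manuscript}

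\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Durhuus and Jonsson that the sum over triangulated surfaces in~$\R^d$, weighted by their area and total absolute mean curvature, converges when the chemical potential is large. We also determine the critical chemical potential up to a bounded error, for all values of the couplings.
\end{abstract}

\section{Introduction}

Fix $d\geq2$ and a closed connected surface~$\Sigma$. Let $T$ be a simplicial triangulation of~$\Sigma$ with $|T|$ vertices, one of which is marked and called~$o$. A map~$x$ from the vertices to~$\R^d$ with $x_o=0$ defines a polyhedral surface, which may intersect itself. We give it the weight $\exp(-\kappa\A-\lambda\S)$, where
\begin{equation}\label{e.action}
\A(x):=\sum_{t}A_t\,,\qquad \S(x):=\sum_{e}\ell_e^{\beta}\alpha_e^{\zeta}\,.
\end{equation}
Here $A_t$ is the area of the triangle~$t$ and $\ell_e$ is the length of the edge~$e$. The number $\alpha_e\in[0,\pi]$ is the exterior dihedral angle at~$e$, which is $0$ if the surface is flat across~$e$ and $\pi$ if it is folded back on itself. The partition functions of the model are
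\begin{equation}\label{e.Z}
Z_T(\kappa,\lambda):=\int e^{-\kappa\A(x)-\lambda\S(x)}\prod_{i\neq o}dx_i\,,
\qquad
Z(\mu,\kappa,\lambda):=\sum_Te^{-\mu|T|}Z_T(\kappa,\lambda)\,,
\end{equation}
where the sum runs over the isomorphism classes of marked triangulations of~$\Sigma$.

The principal case is $\beta=\zeta=1$. Then $\S$ is the \emph{Steiner functional}, the polyhedral version of the total absolute mean curvature, and the action is unchanged when a surface is subdivided. In 1992, Durhuus and Jonsson~\cite{DJ} conjectured that this model is well defined, in the sense that $Z(\mu,\kappa,\lambda)$ is finite in some region of the couplings. They identified the missing ingredient as an exponential bound on $Z_T$. We prove this bound, and we find all the actions of the form~\eqref{e.action} for which it holds.

\begin{theorem}[Exponential bound]\label{t.main}
Let $\kappa,\beta\geq0$ and $\lambda,\zeta>0$. Suppose that
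\begin{equation}\label{e.cond}
\kappa>0\ \text{ and }\ \beta>0\,,\qquad\text{or}\qquad (d-2)\beta\geq d\zeta\,.
\end{equation}
Then there exists $C(d,\Sigma,\beta,\zeta,\kappa,\lambda)<\infty$ such that, for every triangulation $T$ of~$\Sigma$,
\[
Z_T(\kappa,\lambda)\leq C^{|T|}\,,
\]
and $Z(\mu,\kappa,\lambda)<\infty$ for all sufficiently large~$\mu$. If~\eqref{e.cond} fails, then $Z(\mu,\kappa,\lambda)=\infty$ for every~$\mu$.
\end{theorem}

For the action of Durhuus and Jonsson we can also describe the whole domain of convergence. Set $\mu_c(\kappa,\lambda):=\inf\{\mu:Z(\mu,\kappa,\lambda)<\infty\}$.

\begin{theorem}[The critical chemical potential]\label{t.critical}
Let $\beta=\zeta=1$. There exists $C(d,\Sigma)<\infty$ such that, for all $\kappa,\lambda>0$,
\begin{align*}
\bigl|\mu_c(\kappa,\lambda)+\log(\kappa\lambda^{d-2})\bigr|&\leq C\qquad\text{if }\kappa\leq\lambda^2\,,\\
\bigl|\mu_c(\kappa,\lambda)+\tfrac d3\log(\kappa\lambda)\bigr|&\leq C\qquad\text{if }\kappa\geq\lambda^2\,.
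\end{align*}
\end{theorem}

The sum~\eqref{e.Z} with $\lambda=0$ is the most direct discretization of the functional integral for the Nambu--Goto string. Ambj{\o}rn, Durhuus and Fr\"ohlich~\cite{ADF} showed that it diverges. The cause is the entropy of \emph{spikes}, which are long but have little area. They also showed that, for every triangulation, sufficiently high moments of the extent of the surface are infinite. Most later work replaced the area by the Gaussian action $\sum_e\ell_e^2$, following~\cite{ADF,Da,KKM}. The exponential bound is then elementary, but the action depends on the mesh as well as on the surface. We refer to~\cite{ADJ} for this theory.

\smallskip

Ambartzumian, Savvidy, Savvidy and Sukiasian~\cite{ASSS} proposed the Steiner functional as a geometric alternative, and the resulting model is known as the \emph{gonihedric string}. This functional controls the diameter of the surface~\cite{SSch}, so spikes are suppressed. Each $Z_T$ is finite~\cite{SS}, but the bound in~\cite{SS} cannot be summed over~$T$. Durhuus and Jonsson~\cite{DJ} proved that the sum in fact diverges when $\kappa=0$, this time because of large and nearly flat surfaces. Their argument covers $\beta=1$ and every $\zeta>(d-2)/d$. Since the area suppresses flat surfaces and the Steiner functional suppresses spikes, they proposed adding the two. The combined action has been simulated~\cite{BEJ}, but we know of no earlier proof that its partition function converges for any values of the couplings.

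\smallskip

The divergence statement in Theorem~\ref{t.main} and the lower bounds in Theorem~\ref{t.critical} come from the constructions of~\cite{ADF,DJ}. Our contribution is the upper bounds, which show that these two constructions are the only obstructions. In particular, the threshold $\zeta=(d-2)/d$ of~\cite{DJ} is sharp, and the sum converges at the threshold.

\smallskip

We record two consequences. The first says that the divergence of moments found in~\cite{ADF} disappears. The second concerns the action for fluid membranes and rigid strings~\cite{He,Po,Kl}, which combines the area with the integral of the squared mean curvature. We discretize the latter by the hinge energy of~\cite{GHDS},
\[
\mathcal W(x):=\sum_e\frac{\ell_e^2\alpha_e^2}{A_t+A_{t'}}\,,
\]
where, here and throughout, $t$ and $t'$ are the two triangles containing~$e$.

\begin{corollary}\label{c.main}
Let $\kappa,\lambda>0$.
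\begin{enumerate}
\item[(i)] If $\beta=\zeta=1$ and $\mu>\mu_c(\kappa,\lambda)$, then there exists $m>0$ such that
\[
\sum_Te^{-\mu|T|}\int e^{m\diam(x)}e^{-\kappa\A-\lambda\S}\prod_{i\neq o}dx_i<\infty\,.
\]
\item[(ii)] There exists $C(d,\Sigma,\kappa,\lambda)<\infty$ such that $\int e^{-\kappa\A-\lambda\mathcal W}\prod_{i\neq o}dx_i\leq C^{|T|}$ for every~$T$.
\end{enumerate}
\end{corollary}

Durhuus and Jonsson also ask whether the model has a critical point at which both the mass and the string tension scale. We do not address that question.

\smallskip

The obstacle to an exponential bound is that the action does not control individual edges. A flat region can contain many very long edges at almost no cost, and a single fold pays for all of them. Integrating out one vertex at a time is therefore not effective, and the bound on the diameter gives only $Z_T\leq|T|^{C|T|}$.

\smallskip

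We get around this by describing the directions of the triangles before the positions of the vertices. A triangle of diameter $L\gg1$ and bounded area is a needle. If its direction is known up to an error $L^{-2}$, then each of its edge vectors is confined to a set of volume $O(L^{2-d})$, which is bounded. Moreover, two needles which share an edge of length comparable to $L$ have the same direction up to this error. On each dyadic scale, we therefore need to specify a new direction only once for each \emph{cluster} of triangles joined along long edges. The key estimate is that the number of clusters, \emph{summed over all scales}, is $O(|T|)$. This is where the curvature term enters. When $\kappa=0$, the same argument works with tangent planes in place of directions. The use of spanning trees adapted to the clusters on every scale is borrowed from the multiscale analysis of Feynman graphs~\cite{Ri}.

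\smallskip

In Section~\ref{s.reduction} we reduce the upper bounds to two volume estimates and prove the lower bounds. Section~\ref{s.cluster} contains the bound on the number of clusters. In Section~\ref{s.volume} we prove the volume estimates and deduce the results above. A lemma on spanning trees is proved in the appendix.

\section{Reduction to volume estimates}\label{s.reduction}

We write $n=|T|$ and denote the sets of edges and triangles by $E$ and $F$. If $\chi$ is the Euler characteristic of $\Sigma$, then $|E|=3(n-\chi)$ and $|F|=2(n-\chi)$. The \emph{dual graph} has vertex set~$F$ and edge set~$E$. We discard the null set of configurations having a degenerate triangle. Set
\[
w_e:=\ell_e^\beta\alpha_e^\zeta\,,\qquad\gamma:=\beta/\zeta\,,
\]
and let $x_e\in\R^d$ be the vector of the edge $e$, for some fixed orientation. For every spanning tree $\T$ of~$T$, the map $x\mapsto(x_e)_{e\in\T}$ is a linear bijection preserving Lebesgue measure. From now on, the constants $C$ and $c$ depend only on $(d,\Sigma,\beta,\zeta)$, and we freely absorb factors $n^C$ into $C^n$.

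\subsection{Sublevel sets of the action}

Dilating the surface by $s>0$ gives
\begin{equation}\label{e.scaling}
Z_T(\kappa,\lambda)=s^{d(n-1)}Z_T(s^2\kappa,s^\beta\lambda)\,.
\end{equation}
The number of rooted maps on a fixed surface grows at most exponentially in the number of edges~\cite{Tu,BC}. Hence there are at most $C^n$ marked triangulations of $\Sigma$ with $n$ vertices. If every $Z_T$ is finite, it follows that
\begin{equation}\label{e.muc}
\mu_c(\kappa,\lambda)\leq C+\limsup_{n\to\infty}\frac1n\log\max_{|T|=n}Z_T(\kappa,\lambda)\,.
\end{equation}
For $a\in[1,\infty]$ and $r\geq1$, define
\[
\Omega_T(a,r):=\bigl\{x:\ \A(x)\leq a^2n,\ \ \S(x)\leq rn\bigr\}\,.
\]

\begin{lemma}\label{l.sublevel}
If $\beta>0$, then $Z_T(a^{-2},r^{-1})\leq C^n|\Omega_T(a,r)|$.
\end{lemma}

\begin{proof}
Let $\theta:=\max\{1/2,1/\beta\}$. For each integer $J\geq1$, the set $\{a^{-2}\A+r^{-1}\S\leq Jn\}$ is contained in the dilate $J^\theta\Omega_T(a,r)$. Therefore
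\[
Z_T(a^{-2},r^{-1})\leq\sum_{J\geq1}e^{-(J-1)n}J^{\theta dn}|\Omega_T(a,r)|\leq\Bigl(\sum_{J\geq1}e^{1-J}J^{\theta d}\Bigr)^n|\Omega_T(a,r)|\,.\qedhere
\]
\end{proof}

The upper bounds rest on the next two propositions. For $L\geq1$, set $\rho(L):=\min\{L,a^2/L\}$, and define
\begin{equation}\label{e.v}
v(a):=\sup_{L\geq1}\;L\,\rho(L)\,\min\bigl\{\rho(L),L^{1-\gamma}\bigr\}^{d-2}\,.
\end{equation}
This is, up to a constant, the largest volume available to a single vertex. Since $L\rho(L)=\min\{L,a\}^2$, we have
\begin{equation}\label{e.vbounds}
v(1)=1\,,\qquad v(\infty)=1\ \text{ if }\ \gamma(d-2)\geq d\,,\qquad v(a)\leq a^2\ \text{ if }\ \gamma=1\,.
\end{equation}

\begin{proposition}\label{p.flat}
Let $\beta>0$. For every $T$ and every $a\in[1,\infty]$,
\[
|\Omega_T(a,1)|\leq C^nv(a)^{n-1}\,.
\]
\end{proposition}

\begin{proposition}\label{p.spike}
Let $\beta=\zeta=1$. For every $T$ and every integer $R\geq1$, with $r:=2^R$,
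\[
|\Omega_T(1,r)|\leq C^nr^{dn/3+C}\,.
\]
\end{proposition}

\subsection{Lower bounds}

The following two lemmas are quantitative versions of the constructions in~\cite{DJ} and~\cite{ADF}, respectively. Both hold for all $\beta,\kappa\geq0$ and $\lambda,\zeta>0$.

\begin{lemma}[Flat surfaces]\label{l.lowerflat}
For every $a\in[1,\infty)$,
\[
\mu_c(\kappa,\lambda)\geq\bigl(d-\gamma(d-2)\bigr)\log a-C(1+\kappa a^2+\lambda)\,.
\]
\end{lemma}

\begin{proof}
Fix a triangulation $T_0$ of $\Sigma$ and a realization of it with nondegenerate triangles. Dilate the realization by $aN$ and divide each triangle into $N^2$ congruent ones. We obtain a triangulation $T$ with $n\asymp N^2$ vertices, realized with triangles of size comparable to~$a$. Only $O(N)$ of its vertices and edges lie on the edges of $T_0$.

Let $\eta:=a^{1-\gamma}\leq a$ and let $\eps>0$ be a small constant. Move each vertex interior to a triangle of~$T_0$ by at most $\eps a$ in the plane of that triangle, and by at most $\eps\eta$ orthogonally to it. Move the other vertices, except $o$, by at most $\eps\eta$. All edges then have length at most $Ca$. An edge which does not lie on an edge of $T_0$ has $\alpha_e\leq C\eta/a=Ca^{-\gamma}$, and so $w_e\leq C$. Thus $\A\leq Ca^2n$ and $\S\leq Cn+CNa^\beta$. The volume of this set of configurations is at least $(ca^2\eta^{d-2})^ne^{-O(N)}$, where the last term may depend on $a$. Since $a^2\eta^{d-2}=a^{d-\gamma(d-2)}$, the lemma follows by sending $N\to\infty$.
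\end{proof}

\begin{lemma}[Spikes]\label{l.lowerspike}
For every $r\geq1$,
\[
\mu_c(\kappa,\lambda)\geq\tfrac d3\log r-C(1+\kappa+\lambda r^\beta)\,.
\]
\end{lemma}

\begin{proof}
Take a marked triangulation with $n_0$ vertices and insert a vertex of degree three in each of its $2(n_0-\chi)$ triangles. The resulting triangulation has $n=3n_0-2\chi$ vertices. Place the old vertices in the ball of radius $1/r$ about the origin, and the new ones in the ball of radius $r$. Each triangle has two old vertices, so its area is at most $2$. Also $\S\leq Cr^\beta n$. These configurations have volume at least $c^nr^{d(n_0+1-2\chi)}$. Now send $n_0\to\infty$.
\end{proof}

\section{Cluster estimates}\label{s.cluster}

In this section $\beta>0$. We assign to edges and triangles the \emph{scales}
\begin{equation}\label{e.scales}
k_e:=\max\bigl\{0,\lceil\log_2\ell_e\rceil\bigr\}\,,\qquad k_t:=\max_{e\subset t}k_e\,,\qquad k_e^*:=\max\{k_t,k_{t'}\}\,,
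\end{equation}
and write $k=(k_e)_{e\in E}$.

\begin{definition}[Clusters]
Let $j\geq1$. A \emph{$j$-cluster} is a connected component of the subgraph of the dual graph formed by the triangles with $k_t\geq j$ and the edges with $k_e\geq j$. An edge of a triangle of a $j$-cluster $K$ is \emph{inner} if $k_e\geq j$, and \emph{outer} otherwise. We denote by $|K|$ the number of triangles in $K$, and we set
\[
\Ncl(k):=\sum_{j\geq1}\#\{j\text{-clusters}\}\,.
\]
\end{definition}

Both triangles containing an inner edge of $K$ belong to $K$. An outer edge has length at most~$2^{j-1}$.

\subsection{Slicing by hyperplanes}

The first inequality in the next lemma is, up to the constant, the diameter bound of Savvidy and Schneider~\cite{SSch}, who related the Steiner functional to hyperplane sections. We need the second inequality, which is a localized version.

\begin{lemma}\label{l.slice}
We have $\diam(x)\leq\frac12\sum_{e\in E}\ell_e\alpha_e$. If $K$ is a $j$-cluster whose longest edge has length $\ell$, then
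\begin{equation}\label{e.slice}
\ell\leq3\cdot2^{j-1}|K|+\frac12\sum_{e\text{ inner}}\ell_e\alpha_e\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$ and extend $x$ affinely to each triangle. If $h$ is not the value of $\omega\cdot x$ at a vertex, then the level set $\{\omega\cdot x=h\}\subset\Sigma$ is a disjoint union of cycles. Each cycle is mapped by $x$ to a closed polygon whose corners lie on edges. By Fenchel's inequality for polygons~\cite{Mi}, the exterior angles of a closed polygon sum to at least $2\pi$.

Let $\vartheta_e(h)$ be the exterior angle at the corner on $e$, or zero if the level set misses $e$. We claim that
\begin{equation}\label{e.turn}
\int_\R\vartheta_e(h)\,dh\leq\pi\ell_e\alpha_e\,.
\end{equation}
Let $\hat e:=x_e/\ell_e$. We may assume that $\omega\cdot\hat e\neq0$. Let $\nu$ and $\nu'$ be the unit vectors orthogonal to $\hat e$ which point from $e$ into $t$ and $t'$, so that $|\nu+\nu'|=2\sin(\alpha_e/2)\leq\alpha_e$. The two sides of the polygon leave the corner in the directions
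\[
u=\nu-\frac{\omega\cdot\nu}{\omega\cdot\hat e}\,\hat e\,,\qquad u'=\nu'-\frac{\omega\cdot\nu'}{\omega\cdot\hat e}\,\hat e\,.
\]
Both vectors have norm at least one, and $|u+u'|\leq2\alpha_e/|\omega\cdot\hat e|$. The angle $\vartheta_e(h)$ between $-u$ and $u'$ is therefore at most $\frac\pi2|u+u'|\leq\pi\alpha_e/|\omega\cdot\hat e|$. The level set meets $e$ for $h$ in an interval of length $\ell_e|\omega\cdot\hat e|$, which proves~\eqref{e.turn}.

For the diameter bound, take $\omega$ parallel to the segment joining two vertices at maximal distance. Then $\sum_e\vartheta_e(h)\geq2\pi$ almost everywhere on an interval of length $\diam(x)$, and we apply~\eqref{e.turn}.

For~\eqref{e.slice}, take $\omega$ parallel to the longest edge $e_0$ of $K$. The level set meets $e_0$ for $h$ in an interval of length $\ell$. The values of $h$ for which it meets an outer edge of $K$ have measure at most $3|K|2^{j-1}$. For almost every other $h$ in the interval, the cycle through $e_0$ crosses only inner edges of $K$, and so $\sum_{e\text{ inner}}\vartheta_e(h)\geq2\pi$. We conclude again by~\eqref{e.turn}.
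\end{proof}

\subsection{Counting clusters and scales}

\begin{proposition}\label{p.cluster}
If $\S(x)\leq n$, then $\Ncl(k)\leq Cn$ and $\max_ek_e\leq C\log n$.
\end{proposition}

\begin{proof}
Define the \emph{mass} of a $j$-cluster $K$ by
\[
M(K):=|K|+\sum_{e\text{ inner}}w_e\,.
\]

\emph{Step 1.} We show that a cluster of small mass extends over few scales:
\begin{equation}\label{e.height}
\max_{t\in K}k_t\leq j+C\log\bigl(2M(K)\bigr)\,.
\end{equation}
Let $\ell$ be the length of the longest edge of $K$. If $\ell\leq3\cdot2^j|K|$, then~\eqref{e.height} is clear. Otherwise~\eqref{e.slice} gives $\sum_{e\text{ inner}}\ell_e\alpha_e\geq\ell$. There are at most $2|K|$ inner edges, so one of them satisfies $\ell_e\alpha_e\geq\ell/(2|K|)$. Since $\ell_e\leq\ell$ and $\alpha_e\leq\pi$, this edge has $\alpha_e\geq1/(2|K|)$ and $\ell_e\geq\ell/(2\pi|K|)$. Hence
\[
M(K)\geq w_e\geq c\,\ell^\beta M(K)^{-\beta-\zeta}\,.
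\]
Thus $\ell\leq CM(K)^C$, and~\eqref{e.height} follows. Every cluster has mass at most $|F|+\S(x)\leq Cn$, so the case $j=1$ gives the bound on $\max_ek_e$.

\smallskip
\emph{Step 2.} We count the clusters, regarding clusters with different values of $j$ as distinct. Any two clusters are nested or disjoint. Mass is monotone under inclusion, and disjoint clusters have no inner edge in common.

Say that a cluster is of \emph{class} $i\geq0$ if $2^i\leq M(K)<2^{i+1}$. Call a $j$-cluster of class $i$ \emph{maximal} if either $j=1$ or the $(j-1)$-cluster containing it is not of class $i$. The maximal clusters of class $i$ are pairwise disjoint, so there are at most $Cn2^{-i}$ of them.

Each $j'$-cluster of class $i$ lies in a maximal $j$-cluster $K$ of class $i$ with $j\leq j'$. For a given $j'$, the cluster $K$ contains at most one $j'$-cluster of class $i$, because two would have total mass at least $2^{i+1}$. By~\eqref{e.height}, it contains none if $j'>j+C(i+1)$. Therefore
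\[
\Ncl(k)\leq Cn\sum_{i\geq0}(i+1)2^{-i}\leq Cn\,.\qedhere
\]
\end{proof}

We will also have to sum over the possible scales. This will be paid for by the quantity
\[
G(k):=\sum_{e\in E}(k_e^*-k_e)\geq0\,.
\]

\begin{lemma}\label{l.scales}
Let $\mathcal K$ be the set of vectors $k$ which arise from configurations with $\S(x)\leq n$. Then
\[
\sum_{k\in\mathcal K}2^{-G(k)/3}\leq C^n\,.
\]
\end{lemma}

\begin{proof}
Let $g_e:=k_e^*-k_e$. Since $k_e\leq\min\{k_t,k_{t'}\}$, we have $|k_t-k_{t'}|\leq g_e$. The vector $k$ is determined by $(g_e)$ and $(k_t)$. Given $(g_e)$, the vector $(k_t)$ is determined by its value at one triangle and its increments along a fixed spanning tree of the dual graph. By Proposition~\ref{p.cluster}, this leaves at most $(C\log n)\prod_e(2g_e+1)$ possibilities. The sum is therefore at most $(C\log n)\bigl(\sum_{g\geq0}(2g+1)2^{-g/3}\bigr)^{|E|}$.
\end{proof}

\section{Volume estimates}\label{s.volume}

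\subsection{Coarse-grained directions}

Let $\M$ be the Grassmannian of lines, or of planes, through the origin of $\R^d$. The distance between two subspaces is the operator norm of the difference of their orthogonal projections, and is at most one. For $y\in\R^d$ and $\Pi,\Pi'\in\M$, we have
\begin{equation}\label{e.proj}
\dist(y,\Pi')\leq\dist(y,\Pi)+|y|\dist(\Pi,\Pi')\,.
\end{equation}
The next lemma counts the slowly varying fields of subspaces up to a prescribed precision.

\begin{lemma}\label{l.net}
Let $\tau$ be a spanning tree of the dual graph. Let $\eps_t\in(0,1]$ for $t\in F$, and let $\delta_e\geq\max\{\eps_t,\eps_{t'}\}$ and $B_e\geq1$ for $e\in\tau$. There is a family of at most
\[
C^n\Bigl(\prod_{e\in\tau}B_e\delta_e\prod_{t\in F}\eps_t^{-1}\Bigr)^{\dim\M}
\]
maps $\hat\Pi:F\to\M$ with the following property. If $\Pi:F\to\M$ satisfies $\dist(\Pi_t,\Pi_{t'})\leq B_e\delta_e$ for every $e\in\tau$, then some member of the family satisfies $\dist(\Pi_t,\hat\Pi_t)\leq\eps_t$ for every $t\in F$.
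\end{lemma}

\begin{proof}
For each $t$, fix a maximal $\eps_t$-separated subset of $\M$, and take $\hat\Pi_t$ to be a point of it closest to $\Pi_t$. By comparing volumes, a ball of radius $s\geq\eps_t$ contains at most $C(s/\eps_t)^{\dim\M}$ points of this subset. Root $\tau$ at a triangle $t_0$. There are at most $C\eps_{t_0}^{-\dim\M}$ choices for $\hat\Pi_{t_0}$. If $e$ joins $t$ to its parent $t'$, then $\dist(\hat\Pi_t,\hat\Pi_{t'})\leq3B_e\delta_e$. Given $\hat\Pi_{t'}$, there are thus at most $C(B_e\delta_e/\eps_t)^{\dim\M}$ choices for $\hat\Pi_t$.
\end{proof}

We apply the lemma to two fields. Let $P_t$ be the plane parallel to the triangle $t$. Let $\Lambda_t$ be the line parallel to a longest edge of $t$, and let $\ell_t$ be the length of that edge. For $e\subset t$, the sine of the angle between $x_e$ and $\Lambda_t$ is at most $2A_t/(\ell_e\ell_t)$. Consequently
\begin{equation}\label{e.lines}
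\dist(x_e,\Lambda_t)\leq\frac{2A_t}{\ell_t}\,,\qquad
\dist(\Lambda_t,\Lambda_{t'})\leq\frac{2A_t}{\ell_e\ell_t}+\frac{2A_{t'}}{\ell_e\ell_{t'}}\,.
\end{equation}
For the planes we have
\begin{equation}\label{e.planes}
x_e\in P_t\,,\qquad\dist(P_t,P_{t'})\leq\alpha_e=w_e^{1/\zeta}\ell_e^{-\gamma}\,.
\end{equation}

\subsection{The exponential bound}

\begin{proof}[Proof of Proposition~\ref{p.flat}]
For $x\in\Omega_T(a,1)$, define the scales $k$ by~\eqref{e.scales}, and set
\[
b_e:=\bigl\lceil1+w_e+a^{-2}(A_t+A_{t'})\bigr\rceil\,.
\]
Then $\sum_eb_e\leq Cn$. It follows that the vector $b$ takes at most $C^n$ values and that $\prod_eb_e\leq C^n$. We fix attained values of $k$ and $b$, and estimate the volume of the set $\Omega(k,b)$ of the corresponding configurations.

\smallskip
\emph{Step 1.} We coarse-grain the lines and the planes. For integers $j\geq0$, let
\[
\eps^{(1)}(j):=\min\{1,a^24^{-j}\}\,,\qquad\eps^{(2)}(j):=2^{-\gamma j}\,.
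\]
If $k_e\geq1$, then $\ell_t,\ell_{t'}\geq\ell_e>2^{k_e-1}$, and so~\eqref{e.lines} and~\eqref{e.planes} give
\[
\dist(\Lambda_t,\Lambda_{t'})\leq8b_e\,\eps^{(1)}(k_e)\,,\qquad
\dist(P_t,P_{t'})\leq2^\gamma b_e^{1/\zeta}\eps^{(2)}(k_e)\,.
\]
These bounds are trivial if $k_e=0$, and the first is trivial if $a=\infty$.

Let $\tau$ be a spanning tree of the dual graph which maximizes $\sum_{e\in\tau}k_e$. By Lemma~\ref{l.trees}(i), for each $j\geq1$ it contains a spanning tree of every $j$-cluster. The number of $j$-clusters is thus $\#\{t:k_t\geq j\}-\#\{e\in\tau:k_e\geq j\}$. Summing over $j$ yields
\begin{equation}\label{e.kruskal}
\sum_{t\in F}k_t-\sum_{e\in\tau}k_e=\Ncl(k)\,.
\end{equation}
Let $\eps$ be either $\eps^{(1)}$ or $\eps^{(2)}$. It is nonincreasing, with $\eps(0)=1$ and $\eps(j')\leq2^{C(j-j')}\eps(j)$ for $j'\leq j$. Root $\tau$ and pair each triangle other than the root with the edge leading to its parent. By~\eqref{e.kruskal} and Proposition~\ref{p.cluster},
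\[
\prod_{e\in\tau}\eps(k_e)\prod_{t\in F}\eps(k_t)^{-1}\leq2^{C\Ncl(k)}\leq C^n\,.
\]
We apply Lemma~\ref{l.net} to each field, with $\eps_t=\eps(k_t)$ and $\delta_e=\eps(k_e)$. We obtain at most $C^n$ pairs $(\hat\Lambda,\hat P)$ such that, for every $x\in\Omega(k,b)$, one of them satisfies
\begin{equation}\label{e.approx}
\dist(\Lambda_t,\hat\Lambda_t)\leq\eps^{(1)}(k_t)\,,\qquad\dist(P_t,\hat P_t)\leq\eps^{(2)}(k_t)\qquad\text{for all }t\in F\,.
\end{equation}

\smallskip
\emph{Step 2.} We fix such a pair and localize the edge vectors. Given $e$, let $t\supset e$ be a triangle with $k_t=k_e^*$. Set $L:=2^{k_e^*}$ and $\rho:=\rho(L)=L\eps^{(1)}(k_t)$.

We have $\dist(x_e,\Lambda_t)\leq4b_e\rho$. Indeed, if $\rho=L$, this follows from $|x_e|\leq L$. Otherwise $L>a\geq1$, so $\ell_t>L/2$, and it follows from~\eqref{e.lines}. By~\eqref{e.proj} and~\eqref{e.approx}, the vector $x_e$ therefore belongs to
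\[
U_e:=\bigl\{y\in\R^d:\ |y|\leq2^{k_e},\ \ \dist(y,\hat\Lambda_t)\leq5b_e\rho,\ \ \dist(y,\hat P_t)\leq L^{1-\gamma}\bigr\}\,.
\]
The first two constraints give $|U_e|\leq C2^{k_e}(b_e\rho)^{d-1}$. They also show that the projection of $U_e$ onto~$\hat P_t$ has area at most $C2^{k_e}b_e\rho$. With the third constraint, this gives $|U_e|\leq C2^{k_e}b_e\rho L^{(1-\gamma)(d-2)}$. By the definition~\eqref{e.v} of $v(a)$, we deduce that
\begin{equation}\label{e.Ue}
|U_e|\leq Cb_e^d\,2^{-(k_e^*-k_e)}v(a)\,.
\end{equation}

\smallskip
\emph{Step 3.} By Lemma~\ref{l.trees}(ii) and Proposition~\ref{p.cluster}, there is a spanning tree $\T$ of $T$, depending only on $k$, such that
\[
\sum_{e\in\T}(k_e^*-k_e)\geq\tfrac13G(k)-C\log n\,.
\]
We use $(x_e)_{e\in\T}$ as coordinates, multiply the bounds~\eqref{e.Ue} over the $n-1$ edges of $\T$, and sum over the pairs $(\hat\Lambda,\hat P)$. This gives
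\[
|\Omega(k,b)|\leq C^nv(a)^{n-1}2^{-G(k)/3}\,.
\]
Summing over $b$, and over $k$ by Lemma~\ref{l.scales}, completes the proof.
\end{proof}

\subsection{The regime of long spikes}

We turn to Proposition~\ref{p.spike}, so that $\beta=\zeta=1$ and $r=2^R$. The curvature term now has little effect on lengths below $r$. On these scales we must keep track of the exponents exactly, including the loss of volume due to edges shorter than one.

We split the scale of an edge into two parts by writing
\[
\max\bigl\{-R,\lceil\log_2\ell_e\rceil\bigr\}=p_e+q_e\,,\qquad q_e:=\max\bigl\{0,\lceil\log_2\ell_e\rceil-R\bigr\}\,.
\]
Thus $p_e\in\{-R,\dots,R\}$, and $p_e=R$ if $q_e>0$. The numbers $q_e$ are the scales~\eqref{e.scales} of the configuration $x/r$, and we define $q_t$ and $q_e^*$ accordingly. Set
\[
p_t:=\max\Bigl\{0,\max_{e\subset t}p_e\Bigr\}\,,\qquad\underline p_e:=\min\{p_t,p_{t'}\}\,,\qquad\overline p_e:=\max\{p_t,p_{t'}\}\,.
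\]
Then $p_e\leq\underline p_e$, $k_t=p_t+q_t$ and $k_e^*=\overline p_e+q_e^*$. Finally, let
\[
W_e:=\max\{0,p_e+\underline p_e\}\in[0,2R]\,,\qquad Y_e:=(d-1)\max\{-p_e,\overline p_e\}-p_e\in[0,dR]\,.
\]
The number $W_e$ measures the precision with which a direction is transmitted across $e$, and $Y_e$ measures how tightly $x_e$ is confined. The contribution of the scales below $r$ to the logarithm of the volume will be bounded by
\[
X(p):=2(d-1)\sum_{t\in F}p_t-\sum_{e\in E}\Bigl(\tfrac23(d-1)W_e+\tfrac13Y_e\Bigr)\,.
\]

\begin{lemma}\label{l.power}
For every configuration,
\[
X(p)\leq\frac d6|F|R-\frac19\sum_{e\in E}\bigl(R-|p_e|\bigr)+Cn\,.
\]
\end{lemma}

\begin{proof}
Fix a level $j\in\{1,\dots,R\}$. Call an edge \emph{long} if $p_e\geq j$, \emph{short} if $p_e\leq-j$, and \emph{medium} otherwise. Call a triangle \emph{long} if it has a long edge. Then $p_t$ is the number of levels at which $t$ is long, and $R-|p_e|$ is the number of levels at which $e$ is medium. Likewise, $W_e$ and $Y_e$ are the sums over $j$ of the following values.
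\begin{center}
\begin{tabular}{lccc}
\toprule
type of $e$ at level $j$ & $W$ & $Y$ & cost $\frac23(d-1)W+\frac13Y$\\
\midrule
long & $2$ & $d-2$ & $(5d-6)/3$\\
short & $0$ & $d$ & $d/3$\\
medium, in two long triangles & $1$ & $d-1$ & $d-1$\\
medium, in one long triangle & $0$ & $d-1$ & $(d-1)/3$\\
medium, in no long triangle & $0$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Divide the cost of each edge equally among the long triangles containing it, discarding it if there are none. For a long triangle $t$, let $X_t^j$ be $2(d-1)$ minus its shares of the costs. For other triangles, let $X_t^j:=0$. Then $X(p)\leq\sum_{j,t}X_t^j$.

Assign each medium edge to one of its two triangles, choosing one which is not long if possible. Let $m_t^j$ be the number of edges assigned to $t$. We claim that, unless $t$ has exactly one long edge,
\begin{equation}\label{e.local}
X_t^j\leq\tfrac d6-\tfrac19m_t^j\,.
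\end{equation}
If $t$ is not long, this holds because $m_t^j\leq3$ and $d\geq2$. If $t$ has three long edges, then $m_t^j=0$ and $X_t^j=1-d/2\leq0$. If $t$ has exactly two long edges, then $X_t^j=d/3-s$, where $s$ is its share of the cost of the third edge. There are three possibilities for that edge:
\begin{itemize}
\item It is short. Then $s\geq d/6$ and $m_t^j=0$.
\item It is medium and its other triangle is not long. Then $s=(d-1)/3\geq d/6$ and $m_t^j=0$.
\item It is medium and its other triangle is long. Then $s=(d-1)/2\geq d/6+1/6$ and $m_t^j\leq1$.
\end{itemize}
This proves~\eqref{e.local}.

The lengths of the two longest edges of a triangle differ by a factor of at most two. Hence each triangle has exactly one long edge for at most one value of $j$. At that level,~\eqref{e.local} holds with an additional constant on the right side. The lemma follows by summing over $j$ and $t$.
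\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.spike}]
For $x\in\Omega_T(1,r)$, we have $\S(x/r)\leq n$. Therefore Proposition~\ref{p.cluster} and Lemma~\ref{l.scales} apply to $q$. Let $b_e:=\lceil1+A_t+A_{t'}\rceil$. As before, $b$ takes at most $C^n$ values and $\prod_eb_e\leq C^n$. Fix attained values of $(p,q,b)$, and let $\Omega(p,q,b)$ be the corresponding set of configurations.

\smallskip
\emph{Step 1.} We coarse-grain the lines, using $\eps_t:=4^{-k_t}$ and $\delta_e:=2^{-W_e-2q_e}$. Since $W_e\leq2\underline p_e$ and $q_e\leq\min\{q_t,q_{t'}\}$, we have $\delta_e\geq\max\{\eps_t,\eps_{t'}\}$. We claim that
\[
\dist(\Lambda_t,\Lambda_{t'})\leq8b_e\delta_e\,.
\]
If $W_e=0$, then $q_e=0$ and there is nothing to prove. If $W_e>0$, then $p_e>-R$ and $\underline p_e>0$. Hence $\ell_e>2^{p_e+q_e-1}$ and $\ell_t,\ell_{t'}>2^{\underline p_e+q_e-1}$, and the claim follows from~\eqref{e.lines}.

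Let $\tau$ be a spanning tree of the dual graph which has maximal weight for $W_e+2q_e$. Since $W_e=2R$ whenever $q_e>0$, both $W_e$ and $q_e$ are nondecreasing functions of $W_e+2q_e$. By Lemma~\ref{l.trees}(i), the tree $\tau$ has maximal weight for each of them. Lemma~\ref{l.trees}(ii), the identity~\eqref{e.kruskal} and Proposition~\ref{p.cluster} now give
\[
\sum_{e\in\tau}W_e\geq\frac23\sum_{e\in E}W_e-2R\,,\qquad\sum_{t\in F}q_t-\sum_{e\in\tau}q_e=\Ncl(q)\leq Cn\,.
\]
The Grassmannian of lines has dimension $d-1$. By Lemma~\ref{l.net}, there is a family of at most
\begin{equation}\label{e.count}
C^nr^C\,2^{(d-1)\left(2\sum_tp_t-\frac23\sum_eW_e\right)}
\end{equation}
maps $\hat\Lambda$ such that, for each $x\in\Omega(p,q,b)$, one of them satisfies $\dist(\Lambda_t,\hat\Lambda_t)\leq4^{-k_t}$ for all $t$.

\smallskip
\emph{Step 2.} Fix $\hat\Lambda$. Given $e$, choose $t\supset e$ with $k_t=k_e^*$. Step 2 of the previous proof, with $a=1$, shows that $\dist(x_e,\hat\Lambda_t)\leq5b_e2^{-k_e^*}$. Also $|x_e|\leq2^{p_e+q_e}$. Thus $x_e$ lies in a fixed set of volume at most
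\begin{equation}\label{e.Ue2}
Cb_e^d\,2^{p_e+q_e+(d-1)\min\{p_e+q_e,\,-k_e^*\}}\leq Cb_e^d\,2^{-Y_e-(q_e^*-q_e)}\,.
\end{equation}
To check the inequality, note that the exponents agree if $q_e^*=0$. If $q_e^*>0$, then $\overline p_e=R$ and the minimum equals $-R-q_e^*$, so the exponent on the left is $-Y_e+q_e-(d-1)q_e^*$.

By Lemma~\ref{l.trees}(ii), there is a spanning tree $\T$ of $T$ with
\[
\sum_{e\in\T}(Y_e+q_e^*-q_e)\geq\frac13\sum_{e\in E}Y_e+\frac13G(q)-C(R+\log n)\,.
\]
We multiply~\eqref{e.Ue2} over $e\in\T$ and use~\eqref{e.count}. By Lemma~\ref{l.power} and $|F|=2(n-\chi)$, we get
\[
|\Omega(p,q,b)|\leq C^nr^C\,2^{X(p)-G(q)/3}\leq C^nr^{dn/3+C}\,2^{-G(q)/3}\prod_{e\in E}2^{-(R-|p_e|)/9}\,.
\]
The sum of the last product over $p\in\{-R,\dots,R\}^E$ is at most $C^n$, uniformly in $R$. We conclude by summing over $b$, and over $q$ by Lemma~\ref{l.scales}.
\end{proof}

\subsection{Proofs of the main results}

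\begin{proof}[Proof of Theorem~\ref{t.main}]
Either alternative in~\eqref{e.cond} implies $\beta>0$. Lemma~\ref{l.sublevel}, Proposition~\ref{p.flat} and~\eqref{e.vbounds} give $Z_T(1,1)\leq C^n$. If $(d-2)\beta\geq d\zeta$, they also give $Z_T(0,1)\leq C^n$. The function $Z_T$ is nonincreasing in both couplings, so the bound for general couplings follows from~\eqref{e.scaling} with $s$ large. By~\eqref{e.muc}, we have $\mu_c<\infty$.

Suppose that~\eqref{e.cond} fails. If $\beta=0$, we send $r\to\infty$ in Lemma~\ref{l.lowerspike}. Otherwise $\kappa=0$ and $\gamma(d-2)<d$, and we send $a\to\infty$ in Lemma~\ref{l.lowerflat}. In both cases $\mu_c=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.critical}]
By~\eqref{e.scaling}, for every $s>0$,
\[
\mu_c(\kappa,\lambda)=d\log s+\mu_c(s^2\kappa,s\lambda)\,.
\]
The two asserted estimates are invariant under this rescaling. We may therefore assume that either $\kappa\leq\lambda=1$ or $\lambda\leq\kappa=1$.

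In the first case, take $a=\kappa^{-1/2}$. Lemma~\ref{l.sublevel}, Proposition~\ref{p.flat},~\eqref{e.vbounds} and~\eqref{e.muc} give $\mu_c\leq2\log a+C$. Lemma~\ref{l.lowerflat} gives $\mu_c\geq2\log a-C$.

In the second case, take $r=2^R$ with $R\geq1$ and $1/\lambda\leq r\leq2/\lambda$. Since $Z_T(1,\lambda)\leq Z_T(1,1/r)$, Lemma~\ref{l.sublevel}, Proposition~\ref{p.spike} and~\eqref{e.muc} give $\mu_c\leq\frac d3\log r+C$. Lemma~\ref{l.lowerspike} gives $\mu_c\geq\frac d3\log r-C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Let $\beta=\zeta=1$. For (i), choose $\theta\in(0,1)$ with $\mu+d\log\theta>\mu_c$, and set $m:=2(1-\theta)\lambda$. By Lemma~\ref{l.slice},
\[
\kappa\A+\lambda\S-m\diam(x)\geq\theta^2\kappa\A+\theta\lambda\S\,.
\]
By~\eqref{e.scaling}, the integral in (i) is at most $\theta^{-dn}Z_T(\kappa,\lambda)$. The sum is therefore at most $Z(\mu+d\log\theta,\kappa,\lambda)$, which is finite.

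For (ii), we sum the inequality $2\ell_e\alpha_e\leq\ell_e^2\alpha_e^2/(A_t+A_{t'})+A_t+A_{t'}$ over the edges and obtain $2\S\leq\mathcal W+3\A$. Hence $\kappa\A+\lambda\mathcal W$ is bounded below by a positive multiple of $\A+\S$, and Theorem~\ref{t.main} applies.
\end{proof}

\appendix
\section{Appendix}

The \emph{rank} of a set of edges in a graph is the size of a largest forest contained in it. Part (i) of the following lemma is the standard description of maximal spanning trees. Part (ii) is a consequence of Euler's formula, and we include its proof in order to cover every~$\Sigma$.

\begin{lemma}\label{l.trees}
Let $(y_e)_{e\in E}$ be nonnegative integers.
\begin{enumerate}
\item[(i)] A spanning tree of maximal weight for $y$, in $T$ or in the dual graph, contains a largest forest of $\{e:y_e\geq j\}$ for every $j$. It also has maximal weight for every nondecreasing function of~$y$.
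\item[(ii)] Spanning trees $\T$ of $T$ and $\tau$ of the dual graph of maximal weight satisfy
\[
\sum_{e\in\T}y_e\geq\frac13\sum_{e\in E}y_e-(2-\chi)\max_ey_e\,,\qquad
\sum_{e\in\tau}y_e\geq\frac23\sum_{e\in E}y_e-\max_ey_e\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an edge with $y_e\geq j$ joins two components of the part of the tree with weights at least $j$. The path in the tree between its endpoints then contains an edge of weight less than $j$, and exchanging the two increases the weight of the tree. This proves the first assertion of (i). The tree thus maximizes the number of its edges in each superlevel set of $y$, which gives the second.

By (i), the maximal weight is the sum over $1\leq j\leq\max_ey_e$ of the rank of $\{y_e\geq j\}$. It therefore suffices to show that the ranks $\rk E'$ in $T$ and $\rk^*E'$ in the dual graph of any $E'\subset E$ satisfy
\[
\rk E'\geq\tfrac13|E'|-(2-\chi)\,,\qquad\rk^*E'\geq\tfrac23|E'|-1\,.
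\]
Let $c(E')$ be the number of components of the dual graph after $E'$ is deleted. If $c(E')\geq2$, the boundary modulo two of each component is a nonzero cycle contained in $E'$. Since $T$ is simplicial, this cycle has at least three edges. Each edge lies in at most two of these boundaries. Hence, in all cases, $c(E')\leq1+\frac23|E'|$. As $|F|=\frac23|E|$, we obtain
\[
\rk^*E'=|F|-c(E\setminus E')\geq\tfrac23|E'|-1\,.
\]
The cycles modulo two contained in $E'$ form a vector space of dimension $|E'|-\rk E'$. Those which are null-homologous are the boundaries of unions of the components above, and they form a subspace of dimension $c(E')-1$. Since $H_1(\Sigma;\mathbb Z/2)$ has dimension $2-\chi$, it follows that $|E'|-\rk E'\leq\frac23|E'|+2-\chi$.
\end{proof}

\end{document}
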